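# The stability threshold and exact power spectrum of tensile cracks in disordered materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stochastic equation of motion proposed by Katzav and Adda-Bedia for a slow crack in a two-dimensional disordered material. Earlier solutions required a vanishing $T$-stress and averaged the two sources of disorder one after the other. We obtain the mean path, a necessary and sufficient condition for mean-square stability, and the power spectrum, for any $T$-stress and any density and strength of the heterogeneities. Two earlier conclusions change. First, stability is not lost at $T=0$. For dense disorder it persists up to an explicit positive threshold, above which almost every path grows exponentially. Second, toughness and shear fluctuations combine into a non-conserved noise that dominates the roughness. The limiting paths are Gaussian and differentiable, and a random-walk regime appears at intermediate scales rather than at small ones. The same limit is shown to hold for disorder with long-range correlations.

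## I. Introduction

The line left by a crack in a thin plate records the whole history of its tip. A theory of this line should explain when a straight crack is stable, and how rough it becomes in a heterogeneous material.

The classical answer to the first question is the $T$-criterion of Cotterell and Rice [1]: a straight crack is unstable exactly when the nonsingular stress $T$ parallel to it is positive. In finite homogeneous bodies the geometry and loading are known to matter as well [2,3]. As for the second question, measured roughness exponents are often close to $\zeta=0.7$ [4]. More recent studies of brittle two-dimensional solids find a random walk, $\zeta=1/2$ [5,6], while a lattice model with long-range correlated disorder gives non-universal exponents [7].

Katzav and Adda-Bedia [8] addressed both questions with one equation, derived from fracture mechanics for a crack that kinks at each heterogeneity. It contains a multiplicative toughness noise, an additive shear noise, and a long memory proportional to $T$. For $T=0$, they and Derrida [9] had shown that dense toughness noise acts as a deterministic damping. Ref. [8] adds the shear noise to this averaged equation and finds $\zeta=1/2$ at small scales. It also proposes a fitted spectrum for $T<0$, concludes from simulations that the $T$-criterion carries over to disordered materials, and leaves correlated disorder open. We know of no later solution of the model.

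In this work we keep both noises and the memory term. We first reduce the equation exactly to a linear filter of white noise (Sec. II). This yields the stability condition and the threshold that replaces the $T$-criterion (Sec. III). We then obtain the spectrum and the limiting law of the path, including for correlated disorder (Sec. IV), and discuss self-affinity (Sec. V). The estimates for individual realizations are proved in the appendices.

## II. The crack tip equation of motion

### A. The model

Lengths are measured in units of the geometrical scale $H$ of the sample. The heterogeneities sit at $x=n\Delta$, where the crack has height $h_n$ and then takes the slope $\theta_n=(h_{n+1}-h_n)/\Delta$. The discrete equation of Ref. [8] is

$$\theta_n-\theta_{n-1}=J_n+(\eta_n-\eta_{n-1})F_n,\qquad J_n=\vartheta\,\delta_{n0}+\xi_n-\xi_{n-1},\tag{1}$$

$$F_n=\theta_{n-1}+h_n-\beta\sqrt\Delta\sum_{k\ge1}\frac{\theta_{n-1-k}}{\sqrt k}.\tag{2}$$

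Here $\beta=2\sqrt{2H/\pi}\,T/\bar k_1$, where $\bar k_1$ is the mean toughness, and $\vartheta$ is an initial kink angle. We take $h_n=0$ for $n\le0$ and $\xi_n=0$ for $n<0$.

Until Sec. IV C, the toughness noise $\eta_n$ and the shear noise $\xi_n$ are independent sequences of independent, identically distributed, centered variables, with variances $D_1>0$ and $D_2$. We assume $\langle\eta^3\rangle=0$ and $\langle\eta^4\rangle=(1+\kappa)D_1^2<\infty$. The uniform law used in Ref. [8] has $\kappa=4/5$.

We identify a sequence $u_n$ with the series $u(z)=\sum_{n\ge0}u_nz^n$. Then

$$h=\frac{\Delta z}{1-z}\,\theta,\qquad F=\frac{\varphi}{\Delta z}\,h,\qquad \varphi=z\left(1-z+\Delta-\beta\sqrt\Delta\,\Lambda\right),\tag{3}$$

where $\Lambda(z)=(1-z)\sum_{k\ge1}z^k/\sqrt k$. The coefficients of $\Lambda$ are $O(k^{-3/2})$ and sum to zero. Since $|z^k-z'^k|\le\min(2,k|z-z'|)$ in the closed unit disc, we have there

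$$\Lambda(1)=0,\qquad|\Lambda(z)-\Lambda(z')|\le c\,|z-z'|^{1/2}.\tag{4}$$

The letter $c$ denotes positive constants that do not depend on $\Delta$.

### B. An exact reduction

The difficulty in Eq. (1) is that $\eta_{n-1}$ is correlated with $F_n$. To isolate this correlation, define

$$\varepsilon_n=\eta_nF_n+\xi_n,\qquad V_n=F_{n+1}-F_n-a\varepsilon_n,\qquad a=1+\Delta .$$

The slope $\theta_n$ enters $F_{n+1}$ with coefficient $a$, and $\theta_n-\varepsilon_n$ involves only the noise at sites before $n$. Hence $X_n=(F_n,V_n)^{\mathsf T}$ depends only on the noise at those sites. Moreover,

$$\eta_n(F_{n+1}-F_n)=aD_1F_n+\mu_n,\qquad \mu_n=\eta_nV_n+a(\eta_n^2-D_1)F_n+a\eta_n\xi_n.\tag{5}$$

Writing $\eta_{n-1}F_n=\eta_{n-1}F_{n-1}+\eta_{n-1}(F_n-F_{n-1})$ turns Eq. (1) into

$$\theta_n-\theta_{n-1}+aD_1F_{n-1}=\vartheta\delta_{n0}+\varepsilon_n-\varepsilon_{n-1}-\mu_{n-1}.$$

Equivalently,

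$$h=\frac{\Delta z}{Q}\,\big(\vartheta+(1-z)\varepsilon-z\mu\big),\qquad Q(z)=(1-z)^2+aD_1z\,\varphi(z).\tag{6}$$

The vector $Y_n=(\varepsilon_n,\mu_n)^{\mathsf T}$ has zero mean given the past, so its values at different sites are uncorrelated. In particular, the mean path is exactly $\langle h\rangle=\vartheta\Delta z/Q$.

The second moments also close. Equations (3) and (6), together with $V=(1-z)F/z-a\varepsilon$, give $X=\langle X\rangle+MY$, where

$$M(z)=\sum_{k\ge1}M_kz^k=\begin{pmatrix}(1-z)\varphi/Q&-z\varphi/Q\\[2pt](1-z)^2\varphi/(zQ)-a&-(1-z)\varphi/Q\end{pmatrix}.\tag{7}$$

On the other hand, the definitions of $\varepsilon_n$ and $\mu_n$ show that $\Sigma_n=\langle Y_nY_n^{\mathsf T}\rangle$ equals $\Sigma^0+\mathcal B(\langle X_nX_n^{\mathsf T}\rangle)$, with

$$\Sigma^0=D_2\,{\rm diag}(1,a^2D_1),\qquad \mathcal B(A)=D_1A+\kappa a^2D_1^2\,{\rm diag}(0,A_{11}).$$

Combining the two relations,

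$$\Sigma_n=\Sigma^0+\mathcal B\big(\langle X_n\rangle\langle X_n\rangle^{\mathsf T}\big)+\sum_{k=1}^n\mathcal B\big(M_k\Sigma_{n-k}M_k^{\mathsf T}\big).\tag{8}$$

No approximation has been made.

## III. Stability of crack propagation

### A. Arbitrary disorder

We call the crack *stable* if $\langle h_n^2\rangle$ stays bounded when $\vartheta=0$ and $D_2>0$. When $Q$ has no zero in $|z|\le1$, define a linear map on symmetric $2\times2$ matrices by

$$\mathcal L(\Sigma)=\mathcal B\Big(\sum_kM_k\Sigma M_k^{\mathsf T}\Big)=\mathcal B\Big(\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,M(e^{ik})\,\Sigma\,M(e^{ik})^\dagger\Big).\tag{9}$$

This is a $3\times3$ matrix of explicit integrals. It is an instance of the loop gain operator of stochastic control, and the monotonicity argument below follows Bamieh and Filo [10]. Their theory requires gains that are independent from step to step. The gains $\eta_n-\eta_{n-1}$ are not, which is why the reduction above is needed.

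*For any $\Delta$, $D_1$ and $\beta$, the crack is stable if and only if*

$$Q(z)\neq0\ \text{ for }|z|\le1,\quad\text{and the spectral radius of }\mathcal L\text{ is less than }1.\tag{10}$$

*In that case the response to a single kink ($\xi=0$) tends to zero almost surely.*

To prove this, order symmetric matrices by positive semidefiniteness, an order which $\mathcal L$ preserves. For $\vartheta=0$, induction in Eq. (8) shows that $\Sigma_n$ increases with $n$. Also, by Eq. (6),

$$\langle h_{n+1}^2\rangle=\Delta^2\sum_{k=0}^n\nu_k^{\mathsf T}\,\Sigma_{n-k}\,\nu_k,\qquad \nu(z)=\frac{(1-z,\,-z)^{\mathsf T}}{Q(z)}.$$

Suppose that (10) holds. Then $\nu$ is square summable, and by induction $\Sigma_n\le\sum_j\mathcal L^j\Sigma^0$. The crack is therefore stable, and

$$\Sigma_n\to\Sigma=(1-\mathcal L)^{-1}\Sigma^0.\tag{11}$$

For a single kink, $\Sigma^0=0$ and $\langle X\rangle$ is square summable. Summing Eq. (8) over $n$ shows that $\sum_n\Sigma_n$ is finite. Thus $\sum_n\langle h_n^2\rangle<\infty$, and $h_n\to0$ almost surely.

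Conversely, suppose that the crack is stable. Since $\Sigma_n\ge\Sigma^0>0$, the sequence $\nu$ is square summable. So is the difference of its two components, which is $1/Q$. Hence $Q$ has no zero in the open disc, and $|Q|^{-2}$ is integrable on the unit circle. A zero $z_0$ on the circle is then impossible, because Eq. (4) would make $|Q|^{-2}$ at least a constant times $|z-z_0|^{-1}$.

Next, $F$ is a convolution of $h$ with a summable kernel, and $V_n$ is the conditional mean of $F_{n+1}-F_n$. Both have bounded variance, so $\Sigma_n$ converges to a matrix $\Sigma>0$ with $\Sigma=\Sigma^0+\mathcal L\Sigma$. It follows that $\mathcal L\Sigma\le(1-\delta)\Sigma$ for some $\delta>0$. Every symmetric matrix lies between two multiples of $\Sigma$, so the spectral radius is at most $1-\delta$. This completes the proof.

Both conditions in (10) are open in $\beta$. Whenever the crack is stable at $T=0$, it is therefore also stable for some $T>0$. There are no values of $\Delta$ and $D_1$ for which the stable range is exactly $T\le0$.

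### B. The threshold for dense disorder

We now take the limit considered in Refs. [8,9]. We set $\eta_n=\sqrt\Delta\,y_n$, where $y_n$ has a fixed law of variance $C=D_1/\Delta$, and let $\Delta\to0$. Put

$$t=\frac{1-z}{\Delta},\qquad\tau=1+|t|,\qquad P=\frac{Q}{\Delta^2}.$$

Equation (4) gives $|\varphi/z|\le c\Delta\tau$, so $P=t^2+O(\tau)$. For bounded $t$ we also have the standard polylogarithm expansion $\Lambda=\sqrt{\pi(1-z)}+O(|1-z|)$. Together these give, uniformly in $|z|\le1$,

$$P=p(t)+o(1)\,\tau^2,\qquad p(s)=s^2+C\left(s+1-\beta\sqrt{\pi s}\right).\tag{12}$$

The zeros of $p$ in ${\rm Re}\,s\ge0$ remain bounded for bounded $\beta$, and $p(0)\ne0$. Their number can thus change only through a zero $s=\pm iq$ with $q>0$. The imaginary part of $p(iq)=0$ gives $q=\beta\sqrt{\pi q/2}$, and the real part then gives $q^2+Cq=C$. The only solution is

$$\boxed{\;q_c=\frac{\sqrt{C^2+4C}-C}{2},\qquad\beta_c=\sqrt{\frac{2q_c}{\pi}},\qquad\text{that is,}\quad T_c=\frac{\bar k_1}{2}\sqrt{\frac{q_c}{H}}\;}\tag{13}$$

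At $\beta=0$ there is no zero with ${\rm Re}\,s\ge0$, so there is none for any $\beta<\beta_c$. For large $\beta$ we have $p(1)<0$, so there are zeros with ${\rm Re}\,s>0$ for every $\beta>\beta_c$. Let $\sigma>0$ be their largest real part.

*Fix $C$ and $\beta$. For all sufficiently small $\Delta$, the crack is stable if $\beta<\beta_c$ and unstable if $\beta>\beta_c$. In the second case, suppose also that $y_n$ is bounded and has a bounded density. Then for any $\delta>0$ and sufficiently small $\Delta$, the response to a single kink almost surely satisfies*

$$e^{(\sigma-\delta)x}\le\max_{x'\le x}|h(x')|\le e^{(\sigma+\delta)x}\quad\text{for all large }x.\tag{14}$$

Consider first $\beta<\beta_c$. By Eq. (12), $|P|\ge c\tau^2$ in the closed disc, which is the first condition in (10). To check the second, use $\mu/\sqrt\Delta$ in place of $\mu$ and mark the rescaled quantities with a hat. On the unit circle, Eq. (7) gives

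$$|\hat M_{11}|+|\hat M_{21}|\le c,\qquad|\hat M_{12}|\le\frac{c}{\sqrt\Delta\,\tau},\qquad|\hat M_{22}|\le c\sqrt\Delta .$$

The mean of $\tau^{-2}$ on the circle is $O(\Delta)$, so all four entries are bounded in mean square. Moreover $\hat M_{21}\to-z$ for each $z\ne1$.

The matrix $A=\sum_k\hat M_k\hat\Sigma\hat M_k^{\mathsf T}$ is therefore bounded, and $A_{22}\to\hat\Sigma_{11}$. Since $\hat{\mathcal B}(A)={\rm diag}(0,CA_{22})+O(\sqrt\Delta)$, we obtain

$$\hat{\mathcal L}(\hat\Sigma)\to{\rm diag}(0,\,C\hat\Sigma_{11}).$$

The limiting map is nilpotent. The spectral radius thus tends to zero, and the crack is stable. As $\hat\Sigma^0\to D_2\,{\rm diag}(1,C)$, Eq. (11) also gives

$$\hat\Sigma\to D_2\,{\rm diag}(1,\,2C).\tag{15}$$

Now let $\beta>\beta_c$. By Eq. (12) and Hurwitz's theorem, $Q$ has a zero $z_*$ with bounded $t$ and $|z_*|=e^{-(\sigma+o(1))\Delta}$. Hence (10) fails.

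For $\gamma>\sigma$, the estimates on $\hat M$ hold on the circle $|z|=e^{-\gamma\Delta}$. Multiplying Eq. (8) by $e^{-2\gamma\Delta n}$ and summing then gives $\sum_ne^{-2\gamma\Delta n}\langle h_n^2\rangle<\infty$. This proves the upper bound in Eq. (14). The lower bound cannot be read from the moments, which might be dominated by rare samples. It is proved in Appendix B. By linearity, when shear noise is present, exponential growth in a given sample can fail for at most one value of $\vartheta$.

The instability sets in as an oscillation of wavelength $2\pi H/q_c$. The threshold increases with the disorder, from $\beta_c\simeq(4C)^{1/4}/\sqrt\pi$ at small $C$ to $\sqrt{2/\pi}$ at large $C$. Since $q_c<1$, we have $T_c\to0$ as $H\to\infty$, and the criterion of Cotterell and Rice is recovered in an infinite body.

Ref. [8] reports growing oscillations in simulations with $\beta=0.25$ and $\Delta=D_1=0.1$, whereas $\beta_c\simeq0.63$ for $C=1$. We have no explanation for those runs and have performed no simulations. At that spacing the applicable test is (10) rather than its limit (13).

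## IV. Fractography

Assume that the crack is stable. By Eqs. (6) and (11), $\langle h(x)h(x+r)\rangle$ converges as $x\to\infty$. Write the limit as $\int_{-\pi/\Delta}^{\pi/\Delta}S(q)e^{iqr}dq/2\pi$. On the unit circle $-2\,{\rm Re}[(1-z)\bar z]=|1-z|^2$, so

$$\boxed{\;S(q)=\Delta^3\,\frac{\Sigma_{22}+(\Sigma_{11}+\Sigma_{12})\,|1-z|^2}{|Q(z)|^2},\qquad z=e^{-iq\Delta}\;}\tag{16}$$

*This spectrum, with $\Sigma$ given by Eq. (11), is exact throughout the stable region.* Because $\Sigma_{22}\ge a^2D_1D_2$, it does not vanish at $q=0$, although only differences of the noises appear in Eq. (1).

For dense disorder and $\beta<\beta_c$, let $\hat q=(2/\Delta)\sin(q\Delta/2)$. Then $|t|=|\hat q|$, and $t-i\hat q\to0$ for bounded $q$. Equations (12) and (15) give, uniformly in $q$,

$$S(q)=\big(1+o(1)\big)\,D_2\,\frac{2C+\Delta\hat q^{\,2}}{|p(i\hat q)|^2}.\tag{17}$$

Averaging over the toughness first and adding the shear afterwards replaces $(\varepsilon,\mu)$ by $(\xi,0)$ in Eq. (6). Only the term $\Delta\hat q^2$ then survives. (The constant in the numerator of Refs. [8,9] comes from their finite observation window.) The leading term $2C$ is missed.

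Its origin is simple. To leading order $V_n=-\xi_{n-1}$, so Eq. (5) gives $\mu_n\simeq\eta_n(\xi_n-\xi_{n-1})$. This product is a non-conserved white noise of variance $2D_1D_2$.

### A. The case $T=0$

As $\Delta\to0$, the spectrum tends to $2CD_2/[(q^2-C)^2+C^2q^2]$. Integration by residues gives the mean square $w^2(r)$ of $h(x+r)-h(x)$:

$$w^2(r)=\frac{2D_2}{C}\left(1-\frac{s_+e^{-s_-r}-s_-e^{-s_+r}}{s_+-s_-}\right),\qquad s_\pm=\frac{C\pm\sqrt{C^2-4C}}2.\tag{18}$$

The height variance is $D_2/C$, whereas the conserved term alone contributes only $\Delta D_2/2C$. Katzav and Adda-Bedia noticed that their predicted width fell below the simulated one, and named the order of averaging as a possible cause [8]. Equation (17) shows that this order does matter.

### B. The effect of the $T$-stress

For every $\beta<\beta_c$, of either sign, the limiting spectrum is

$$S(q)=\frac{2CD_2}{\left(q^2-C+C\beta\sqrt{\pi|q|/2}\right)^2+C^2\left(|q|-\beta\sqrt{\pi|q|/2}\right)^2}.\tag{19}$$

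It has no adjustable coefficient. The three coefficients that were fitted to $C-\beta$ in Ref. [8] all equal $C$ in this limit. As $\beta$ increases to $\beta_c$, the spectrum develops a diverging peak at $q_c$, so the instability can be anticipated from a stable path.

### C. The law of the path and correlated disorder

We now drop the independence between sites and make the following assumptions.

- The sequence $y_n=\eta_n/\sqrt\Delta$ is bounded, stationary and ergodic, with $C=\frac12\langle(y_1-y_0)^2\rangle>0$.
- The sequence $\xi_n$ is centered, stationary and independent of $y$, and is switched on at $n=0$. It either has independent terms of finite variance, or is Gaussian with a covariance tending to zero.
- The covariance $\rho_k$ of the increments $\xi_n-\xi_{n-1}$ is absolutely summable.

No rate of decay is required of the toughness correlations. The shear covariance may be $(1+|k|)^{-\alpha}$ with any $\alpha>0$.

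*For $\vartheta=0$ and any $\beta$, as $\Delta\to0$ the path converges in law, uniformly on bounded intervals, to the Gaussian process*

$$h(x)=\sqrt\Gamma\int_0^xg(x-x')\,dW(x'),\qquad\Gamma=\sum_{k=-\infty}^\infty\langle y_0y_k\rangle\rho_k,\tag{20}$$

*where $W$ is a Brownian motion and $g$ has Laplace transform $1/p(s)$.*

The proof is in Appendix C. In other words, the effective equation of motion is

$$h''=-C\left(h'+h-\beta\int_0^x\frac{h'(x')}{\sqrt{x-x'}}\,dx'\right)+\sqrt\Gamma\,W'(x).\tag{21}$$

The forcing is a white noise, where Ref. [8] has the derivative of one. For independent sites $\Gamma=2CD_2$, which recovers the numerator of Eq. (19) by a different argument. Correlations change only the two numbers $C$ and $\Gamma$. In this limit and for this class of disorder, they produce no new exponent.

## V. On self-affinity of crack paths

We return to independent sites and $\beta<\beta_c$. The spectrum (17) does have a $q^{-2}$ tail, for $\hat q^2\gg2C/\Delta$. However, this tail does not produce an extended random-walk regime in real space. Let $r$ be a multiple of $\Delta$, and let both tend to zero in any manner. Then

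$$w^2(r)=\big(1+o(1)\big)\,D_2\,r\,(\Delta+vr),\qquad v=\frac C\pi\int_{-\infty}^\infty\frac{q^2\,dq}{|p(iq)|^2}.\tag{22}$$

To see this, insert Eq. (17) in $w^2=\int4\sin^2(qr/2)S(q)\,dq/2\pi$. The term $2C$ gives $D_2vr^2$ by dominated convergence. In the other term, replacing $\hat q^2/|p|^2$ by $1/\hat q^2$ gives Fejér's integral, which equals $D_2\Delta r$. Since $\hat q^4/|p|^2=1+O(1/\tau)$, the error of this replacement is $O(r^2\Delta\ln\Delta^{-1})$.

The random-walk term in Eq. (22) is thus overtaken after about $1/v$ heterogeneities. At $T=0$ we have $v=1$. The exponent $\log_2[w(2r)/w(r)]$ then starts from $\frac12\log_23\simeq0.79$ at $r=\Delta$ and rises towards $1$.

A true random-walk window exists at larger scales. For $T=0$ and $C\gg1$, Eq. (18) gives the following regimes.

| Range | $w^2(r)$ | $\zeta$ |
|---|---|---|
| $\Delta\ll r\ll1/C$ | $D_2r^2$ | $1$ |
| $1/C\ll r\ll1$ | $2D_2r/C$ | $1/2$ |
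| $r\gg1$ | $2D_2/C$ | $0$ |

The conclusion of Ref. [8] that no single exponent describes the path is therefore correct. But the intermediate range is self-affine, and it becomes arbitrarily wide as the sample grows. Its exponent is the one found for brittle solids in Refs. [5,6].

A strongly negative $T$-stress adds a further regime. For $1\ll\beta^2\ll C$, Eq. (19) gives $S\simeq2D_2/(\pi C\beta^2|q|)$ when $\beta^{-2}\ll|q|\ll\beta^2$. This is the spectrum of a logarithmically rough line.

## VI. Conclusion and perspectives

We have determined the mean-square stability and the two-point statistics of the model of Ref. [8] for all values of its parameters. For dense disorder, the $T$-criterion is replaced by the threshold (13), which governs individual paths as well as averages. The paths obey Eq. (21), whose noise is generated jointly by the two kinds of disorder and remains white under long-range correlations.

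These results concern the linear recursion (1), whose mechanical derivation we have taken as given. Within it, the relation $T_c=\frac12\bar k_1\sqrt{q_c/H}$ ties the critical stress to the wavelength at onset without reference to the disorder, and could be tested in a biaxially loaded strip. Almost sure stability at strong disorder, where it may differ from (10), and the nonlinear fate of the oscillations remain open.

## Appendix A: An estimate for individual realizations

Let $y_n$ be any sequence obeying a fixed bound, and define $Q$ with $D_1=C\Delta$. For $0<\gamma\le1/\Delta$ put

$$\|u\|^2=\Delta\sum_{n\ge0}e^{-2\gamma\Delta n}|u_n|^2 .$$

This is $\Delta$ times the mean of $|u(z)|^2$ on the circle $|z|=e^{-\gamma\Delta}$, which defines the norm for any function on that circle. Note that $\|1/(\Delta\tau)\|\le c$. We write $[uv]$ for the termwise product and $u^\pm_n=u_{n\pm1}$. The constants in this appendix do not depend on $\gamma$.

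Let $h$ solve Eq. (1) with an arbitrary forcing $J$, and suppose that

$$\mathcal N=\|\tau h\|,\qquad\mathcal A=\mathcal N+\|J\|/\sqrt\Delta$$

are finite. Equation (3) gives $\|\theta\|+\|F\|\le c\mathcal N$, and Eq. (1) then gives $\|(1-z)\theta\|\le c\sqrt\Delta\,\mathcal A$. We also have

$$F^+-F=(1-z)\theta+R,\qquad R=(\Delta-\beta\sqrt\Delta\Lambda)\theta .$$

By Eq. (4) and the Cauchy–Schwarz inequality, $\|\Lambda\theta\|^2\le c\|\theta\|\,\|(1-z)\theta\|$. Therefore

$$\|R\|\le c\Delta^{3/4}\mathcal A,\qquad\|F^+-F\|\le c\sqrt\Delta\,\mathcal A.\tag{A1}$$

The multiplicative term in Eq. (1) equals $(1-z)[\eta F]-z[\eta(F^+-F)]$. Using Eq. (1) once more,

$$[\eta(F^+-F)]=[\eta J]+aD_1F+\Delta[bF]+[\eta R],\qquad b_n=y_n(y_n-y_{n-1})-aC .$$

Divide the sites into blocks of length $m=\lceil\Delta^{-1/4}\rceil$, and let $\bar b$ be the block average of $b$. Then $b=\bar b+(1-z)I$ with $|I_n|\le cm$, and

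$$[bF]=[\bar bF]+(1-z)[IF^+]-[I(F^+-F)].$$

Since $(1-z)\theta+aD_1zF=\Delta Ph/z$, collecting terms gives

$$\frac{Ph}{z}=\frac{J-z[\eta J]}{\Delta}-z[\bar bF]+E_0+tE_1,\qquad\|E_0\|+\|E_1\|\le c\Delta^{1/4}\mathcal A.\tag{A2}$$

Here $E_0=z[I(F^+-F)]-z[\eta R]/\Delta$ and $E_1=[\eta F]-\Delta z[IF^+]$, and the bound follows from (A1).

## Appendix B: Almost sure growth above the threshold

We prove the lower bound in Eq. (14). The division into good and bad blocks is borrowed from work on the stability of Lyapunov exponents [11].

Take $\vartheta=1$ and let $\Omega_N=\max_{n\le N}|h_n|$, so that $\Omega_N\ge h_1=\Delta$. Fix $\gamma\in(0,\sigma)$ different from the real parts of the zeros of $p$. By Eq. (12), $|P|\ge c\tau^2$ on $|z|=e^{-\gamma\Delta}$. Constants may now depend on $\gamma$, and those written $c_\Delta$ also on $\Delta$.

Call a block *good* if the sum of $y_n(y_n-y_{n-1})-C$ over all its sites except the first is at most $m\Delta^{1/16}$ in modulus. This event depends only on the variables in the block. The terms are bounded martingale differences, so by Azuma's inequality [12] a block is bad with probability $p_b\le2\exp(-c\Delta^{-1/8})$.

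**Growth when all blocks are good.** In this case $|\bar b|\le c\Delta^{1/16}$. Replace $h_n$ by zero for $n>N$. The truncated path solves Eq. (1) with a forcing $J=1+J'$, where $J'_n=0$ for $n<N$ and $|J'_n|\le c_\Delta\Omega_N$. Thus

$$\|J'\|\le c_\Delta\Omega_Ne^{-\gamma\Delta N}.$$

Suppose that $\|J'\|\le\Delta^{3/2}$. For the truncated path, Eq. (A2) becomes

$$\frac{Ph}z=\frac{1-\eta_0z}{\Delta}+E_0'+tE_1,\qquad\|E_0'\|+\|E_1\|\le c\Delta^{1/16}(1+\mathcal N).$$

Multiplying by $\tau z/P$ and taking norms gives $\mathcal N\le c+c\Delta^{1/16}(1+\mathcal N)$, so $\mathcal N\le c$.

Now evaluate the same identity at the zero $z_*$ of $Q$ found in Sec. III B, which lies inside the circle. Since $\gamma<\sigma$, the Cauchy–Schwarz inequality gives $|u(z_*)|\le c\|u\|/\Delta$ for any sequence $u$. We obtain $|1-\eta_0z_*|\le c\Delta^{1/16}$, which is false for small $\Delta$. Hence $\|J'\|>\Delta^{3/2}$, and

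$$\Omega_N\ge c_\Delta e^{\gamma\Delta N}\tag{B1}$$

for every $N$ and every sequence of good blocks.

**The cost of bad blocks.** Each $y_j$ enters only two steps of Eq. (1), so $h_n$ has degree at most two in $y_j$. By the Remez inequality [13], the modulus of such a polynomial is below $\lambda$ times its maximum on at most a fraction $c\sqrt\lambda$ of an interval. Take an interval containing the support of $y_j$, and apply this to the $h_n$ that attains $\sup_{y_j}\Omega_N$. Since the density of $y_j$ is bounded,

$$\Big\langle\ln^2\big(\sup_{y_j}\Omega_N\big/\Omega_N\big)\Big\rangle_{y_j}\le c\tag{B2}$$

for all values of the other variables.

Next take the supremum over a whole block. Starting from the maximizer, replace its $m$ coordinates by the random ones, one at a time. Each replacement lowers $\ln\Omega_N$ by at most a variable that obeys (B2). So $\ln(\sup_{\rm block}\Omega_N/\Omega_N)$ has root mean square at most $cm$.

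By the Cauchy–Schwarz inequality, replacing this block by a fixed good block whenever it is bad raises $\langle\ln\Omega_N\rangle$ by at most $cm\sqrt{p_b}$. The blocks are independent, so we can do this for each of them in turn, after which (B1) applies. Therefore

$$\langle\ln\Omega_N\rangle\ge\gamma\Delta N-c(N+m)\sqrt{p_b}-c_\Delta,\qquad\sqrt{p_b}=o(\Delta).$$

Finally, the Efron–Stein inequality [12] bounds a variance by the sum of the mean single-variable conditional variances. With (B2) it gives ${\rm Var}\ln\Omega_N\le cN$. Chebyshev's inequality and the Borel–Cantelli lemma then show that $(\ln\Omega_N-\langle\ln\Omega_N\rangle)/N\to0$ almost surely along $N=k^2$. Since $\Omega_N$ is nondecreasing, the resulting lower bound extends to all large $N$. Taking $\gamma$ close to $\sigma$ proves the claim.

## Appendix C: Convergence to the Gaussian process

Fix a window $[0,\ell]$ and set $y_n=0$ beyond it, which does not affect the path inside. We use an elementary fact:

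(∗) If $\sum_j|u_j|$ is bounded and $\max_j|u_j|\to0$, then $\sum_ju_j\zeta_j\to0$ in mean square, provided that $|\langle\zeta_j\zeta_k\rangle|$ is dominated by a fixed bounded function of $j-k$ that vanishes at infinity.

It follows by separating near and distant pairs $(j,k)$, and it applies to $\zeta=\xi$ and to $\zeta=\Lambda\xi$.

**Removing the direct effect of the shear.** Write $\theta=\xi+\tilde\theta$. The first part contributes $\Delta\sum_{j<n}\xi_j$ to the height, which vanishes uniformly in the window by the ergodic theorem. The second part solves Eq. (1) with the forcing

$$J=[(\eta-\eta^-)G],\qquad G=\frac{\varphi\,\xi}{1-z}.$$

By Eq. (2) and (∗), $G_n-\xi_{n-1}\to0$ in mean square, uniformly in the window. So $\|J\|/\sqrt\Delta$ is bounded in probability. From now on $h$ and $F$ refer to $\tilde\theta$. This slope is eventually constant, so $\mathcal N$ is finite.

Summation by parts gives $J=(1-z)[\eta G^+]-[\eta(G^+-G)]$, and hence

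$$\frac{J-z[\eta J]}\Delta=\omega+\chi+t[\eta G^+],$$

$$\omega_n=-\frac{y_n(\xi_n-\xi_{n-1})}{\sqrt\Delta},\qquad\chi=[y(\beta\Lambda\xi-\sqrt\Delta\,\xi)]-z[y(y-y^-)G].$$

Here $\|\chi\|$ is bounded and $\|[\eta G^+]\|\to0$, both in probability. Because $\rho$ is summable, for any weights $u_n$,

$$\Big\langle\Big|\sum_nu_n\omega_n\Big|^2\Big\rangle_\xi\le\frac c\Delta\sum_n|u_n|^2.\tag{C1}$$

Taking $u_n=z^n$ in the window shows that $\langle\|\omega/\tau\|^2\rangle\le c$.

**Tightness.** Choose $\gamma$ large. Then $|t|\ge\gamma/2$ and $|P|\ge\tau^2/4$ for $|z|\le e^{-\gamma\Delta}$. Multiply Eq. (A2) by $\tau z/P$ and take norms. The term $[\bar bF]$ contributes at most $c\mathcal N/\gamma$ and can be absorbed on the left. Thus $\mathcal N$ is bounded in probability. This bounds $\int_0^\ell h'^2dx$, so the laws of the paths are tight.

**The limit.** Let $g^\Delta_k$ be the coefficients of $z/(\Delta P)$. Then $h$ is $\Delta$ times the convolution of $g^\Delta$ with the right side of Eq. (A2). The bound on $|P|$ and Cauchy's formula show that $g^\Delta$ is bounded in the window. Equation (12) and Parseval's identity show that $g^\Delta_{\lfloor x/\Delta\rfloor}\to g(x)$ in $L^2[0,\ell]$.

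At any point of the window, all contributions except that of $\omega$ vanish in probability:

- Those of $E_0$, $tE_1$ and $t[\eta G^+]$ vanish by the Cauchy–Schwarz inequality, since $\|\tau/(\Delta P)\|\le c$.
- That of $[\bar bF]$ vanishes because $\|F\|$ is bounded and $\bar b\to0$ in mean square over the window, by the ergodic theorem.
- That of $\chi$ vanishes by (∗) at fixed $y$, after replacing $G_n$ by $\xi_{n-1}$.

In the remaining sum $\Delta\sum_kg^\Delta_{n-k}\omega_k$, Eq. (C1) allows us to approximate the weights in $L^2$ by a fixed step function $\psi$. At fixed $y$, and up to a vanishing boundary term, the variance is then

$$\Delta\sum_{k,l}\psi(k\Delta)\,\psi(l\Delta)\,y_ky_l\,\rho_{k-l}\;\longrightarrow\;\Gamma\int\psi^2dx .$$

The limit holds almost surely, by the ergodic theorem at each lag and the summability of $\rho$.

If $\xi$ is Gaussian, so is the sum at fixed $y$. If the $\xi_k$ are independent, they enter with weights $O(\sqrt\Delta)$ and Lindeberg's theorem applies. The same argument covers linear combinations of heights at several points. Together with tightness, this proves Eq. (20).
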